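\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fv}{\mathfrak v}

\title[Geodesic balls in naturally reductive spaces]{On volumes of geodesic balls in naturally reductive spaces}
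\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gray and Vanhecke conjectured in 1979 that a Riemannian manifold is flat if its small geodesic balls have the Euclidean volume. We prove this for all compact naturally reductive spaces and, more generally, for naturally reductive spaces of reductive Lie groups without complex simple factors. We also prove it for Riemannian products of such spaces with symmetric spaces, two-step nilpotent groups and Damek--Ricci spaces. The general conjecture remains open.

The proof treats the whole expansion of the volume at once. After a Gaussian normalization, the expansion becomes an entire function, equal to $1$ for a flat space. For a non-flat space of a reductive group as above, we write its values on the imaginary axis as oscillatory integrals over a compact real form and show that they tend to zero.
\end{abstract}

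\maketitle
\tableofcontents

\section{Introduction}

Curvature changes the volume of a small geodesic ball. On a surface the change determines the curvature, but in higher dimensions curvatures of opposite signs can compensate each other. Gray and Vanhecke~\cite{GV} conjectured that the compensation is never complete: \emph{if all sufficiently small geodesic balls of a Riemannian manifold have the same volume as Euclidean balls of the same radius, then the manifold is flat.}

The usual approach is to expand the volume in powers of the radius. The first two corrections vanish when $\scal=0$ and $3|R|^2=8|\Ric|^2$. From the first few coefficients, Gray and Vanhecke obtained the conjecture in dimensions at most three, for manifolds with semidefinite Ricci tensor, for conformally flat manifolds, and for products of surfaces or of classical symmetric spaces, among other cases. Calvaruso and Vanhecke~\cite{CV} treated semi-symmetric spaces.

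Homogeneous spaces are the natural place to look for a counterexample, since there each coefficient imposes just one algebraic equation on the metric. The compensation can indeed go far. There is a non-flat homogeneous space for which the relative error in the volume is $O(r^8)$, see~\cite{GV}, and Kowalski~\cite{Kow} improved this to $O(r^{16})$ using products of homogeneous spaces. This calls for an argument that does not stop at a fixed order.

We give such an argument for a class of naturally reductive spaces, which we call spaces \emph{of Killing type}. It contains the symmetric spaces, all compact naturally reductive spaces, and all naturally reductive spaces $G/H$ with $G$ reductive and without complex simple factors. Such a space can be irreducible, have an indefinite Ricci tensor and depend on arbitrarily many parameters; see~\cite{DZ,Gor}. To my knowledge, the conjecture was open even for compact naturally reductive spaces.

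The volumes of balls are encoded in a power series $Z(t)$, which equals $1$ exactly when the volumes have the Euclidean expansion. For a naturally reductive space, $Z$ is an entire function. Our main result (Theorem~\ref{thm.decay}) is that \emph{for a non-flat space of Killing type, $Z(t)\to0$ as $t\to\infty$ along the imaginary axis}. The imaginary axis is chosen because there the compact and the noncompact directions both oscillate, so that they can be handled together. Combined with Hadamard's factorization theorem, this also shows that the deviation from the Euclidean volume cannot be cancelled by taking a product with any naturally reductive space (Theorem~\ref{thm.prod}). We do not prove the conjecture in general, nor for all homogeneous spaces.

Section~\ref{sec.Z} introduces the series $Z$. Section~\ref{sec.nr} expresses it as an oscillatory integral and proves an inequality between rank and dimension. Section~\ref{sec.decay} contains the main theorem and Section~\ref{sec.prod} its extension to products. Section~\ref{sec.concl} describes the cases left open. The standard facts on semi-algebraic maps and oscillatory integrals that we use are listed in the Appendix.

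\section{Volumes of balls and Gaussian averages}\label{sec.Z}

\subsection{The series $Z$}

Let $M$ be a real-analytic Riemannian manifold of dimension $n$ with a base point $o$. The \emph{volume density} $j$ is the function on $T_oM$ defined by $\exp_o^*(d\mathrm{vol})=j(X)\,dX$. Write $j=\sum j_m$ for its expansion into homogeneous polynomials. Let $\mathbf E$ be the average over the standard Gaussian measure on $T_oM$, and let $\Delta$ be the Euclidean Laplacian. Define the formal series
\begin{equation}\label{eq.Z}
 Z_M(t)=\sum_{m\ge0}z_mt^m,\qquad z_m=\mathbf E\,j_{2m}=\frac{\Delta^mj(0)}{2^m\,m!}\,.
\end{equation}
The number $z_m$ is $n(n+2)\cdots(n+2m-2)$ times the mean of $j_{2m}$ over the unit sphere. Hence the volume of the ball of small radius $r$ about $o$ is
\[
 V(r)=\omega_nr^n\sum_{m\ge0}\frac{z_m\,r^{2m}}{(n+2)(n+4)\cdots(n+2m)}\,,
\]
where $\omega_n$ is the volume of the unit ball in $\R^n$. The density of a product is the product of the densities, and $j_2(X)=-\frac16\Ric(X,X)$. We obtain the following statement.

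\begin{prop}\label{prop.Z}
Small balls about $o$ have the Euclidean volume if and only if $Z_M=1$. Moreover, $z_1=-\frac16\scal(o)$ and $Z_{M_1\times M_2}=Z_{M_1}Z_{M_2}$.
\end{prop}

This is a form of the product formula in~\cite{GV}. The coefficients of $\log Z_M$ are, up to normalization, Kowalski's additive volume invariants~\cite{Kow}.

\begin{example}
In dimension three and constant curvature $\kappa$, we have $Z(t)=(1-e^{-2\kappa t})/(2\kappa t)$. The product $S^3\times H^3$ has zero scalar curvature and $Z(t)=(\sinh t/t)^2$. These functions tend to zero along the imaginary axis, whatever the signs of the curvatures.
\end{example}

\subsection{Spaces of exponential type}

Say that $M$ is \emph{of exponential type} if $j$ extends to an entire function on $T_oM\otimes\CC$ with $|j(X)|\le Ce^{C|X|}$. This class is closed under products. Cauchy's inequalities give $|j_m(X)|\le C(Ce|X|/m)^m$, and $\mathbf E|X|^{2m}\le C_1^m\,m!$. Therefore $|z_m|\le C_2^m/m!$, so $Z_M$ is an entire function of exponential type.

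By Hadamard's theorem, such a function without zeros is an exponential. Since $Z_M$ has real coefficients and $Z_M(0)=1$, we arrive at the following.

\begin{prop}\label{prop.had}
Let $M_1$ and $M_2$ be of exponential type. If $Z_{M_1\times M_2}=1$, then $Z_{M_1}(t)=e^{ct}$ for some real $c$.
\end{prop}

\section{Naturally reductive spaces}\label{sec.nr}

\subsection{Kostant's form and the volume density}

Let a connected Lie group $G$ act effectively and transitively by isometries on $M=G/H$. The space is \emph{naturally reductive} if there is an $H$-invariant decomposition $\fg=\fh\oplus\fm$ such that $\langle P[X,Y],W\rangle$ is skew-symmetric in $X,Y,W\in\fm\cong T_oM$. Here $P$ is the projection onto $\fm$ along $\fh$. The geodesics through $o$ are then the curves $\exp(rX)\,o$ with $X\in\fm$. By the formula for the differential of the exponential map of $G$,
\begin{equation}\label{eq.j}
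 j(X)=\det\bigl(Pf(\ad X)|_{\fm}\bigr),\qquad f(x)=\frac{1-e^{-x}}{x}=\int_0^1e^{-rx}\,dr\,.
\end{equation}
In particular, every naturally reductive space is of exponential type.

We use a theorem of Kostant~\cite{Kos56}; see also~\cite[Ch.~1]{DZ}. The subspace $\fm+[\fm,\fm]$ is an ideal whose group is still transitive. After replacing $\fg$ by this ideal, there is a unique nondegenerate invariant symmetric bilinear form $Q$ on $\fg$ such that $\fm=\fh^\perp$ and $Q|_\fm$ is the metric. From now on $\fg=\fm+[\fm,\fm]$, and we write $Q(X)=Q(X,X)$.

Say that $M$ is \emph{of Killing type} if it has such a presentation in which $\fg$ is reductive and $Q$ is a real multiple of the Killing form on each simple ideal. The multiples may have different signs, and $Q$ may have any signature on the centre $\fz$.

The condition on $Q$ is automatic for a simple ideal that is not a complex Lie algebra. So the class contains every naturally reductive space of a reductive group without complex simple factors, and in particular every compact naturally reductive space. It also contains all symmetric spaces.

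\subsection{The compact form. Imaginary values of $t$}\label{subsec.compact}

Let $M$ be of Killing type and not flat. The central ideal $\fz\cap\fm$ splits off orthogonally, its complement contains $\fh$, and the function~\eqref{eq.j} does not depend on the corresponding variables. Discarding this ideal does not change $Z_M$. Thus we may assume that
\begin{equation}\label{eq.noflat}
 \fz\cap\fm=0,\qquad n=\dim\fm>0\,.
\end{equation}

A Killing field is determined by its $1$-jet at $o$, so $H$ preserves a positive definite inner product on $\fg$. Therefore there is a Cartan decomposition $\fg=\fk\oplus\fp$ with $\fz+\fh\subset\fk$. Since $M$ is of Killing type, $Q(\fk,\fp)=0$, and hence $\fp\subset\fm$. Following Weyl's unitary trick, put
\[
 \fu=\fk\oplus i\fp,\qquad \fm_u=(\fm\cap\fk)\oplus i\fp\,.
\]
Then $\fu$ is a compact Lie algebra with centre $\fz$. The complex-bilinear extension of $Q$ is real and nondegenerate on $\fu$ and on $\fm_u$, and $\fm_u$ is the orthogonal complement of $\fh$ in $\fu$. In general $Q$ is indefinite on $\fm_u$.

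\begin{prop}\label{prop.fresnel}
Let $\chi\in C_c^\infty(\fm_u)$ be equal to $1$ on a sufficiently large ball. There is a constant $c_0\ne0$ such that, as $\tau\to+\infty$,
\begin{equation}\label{eq.fresnel}
 Z_M(i\tau)=c_0\,\tau^{-n/2}\int_{\fm_u}\chi(X/\tau)\,e^{iQ(X)/2\tau}\,j(X)\,dX+o(1)\,.
\end{equation}
\end{prop}

\begin{proof}
For $X,Y\in\fu$ we have $\|e^{\ad(X+iY)}\|\le e^{\|\ad Y\|}$ in an invariant Euclidean norm. Thus~\eqref{eq.j} gives $|j(X+iY)|\le Ce^{C|Y|}$ for $X,Y\in\fm_u$. By the Paley--Wiener--Schwartz theorem, $j(X)=\langle\nu,e^{iQ(\cdot,X)}\rangle$ for a compactly supported distribution $\nu$ on $\fm_u$.

On holomorphic functions, the operator $\Delta$ in~\eqref{eq.Z} depends only on the complexified form $Q$. It multiplies $e^{iQ(\zeta,X)}$ by $-Q(\zeta)$. Therefore
\[
 Z_M(t)=\langle\nu,e^{-tQ/2}\rangle\,.
\]
On the other hand, substituting $X=\tau Y$ shows that the first term on the right of~\eqref{eq.fresnel} is $\langle\nu,e^{-i\tau Q/2}F_\tau\rangle$, where
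\[
 F_\tau(\zeta)=c_0\,\tau^{n/2}\int\chi(Y)\,e^{i\tau Q(Y+\zeta)/2}\,dY\,.
\]
Suppose that $\chi=1$ near $-\supp\nu$. By (O3) in the Appendix, for a suitable $c_0$ the function $F_\tau-1$ and each of its derivatives are $O(\tau^{-N})$ near $\supp\nu$, for every $N$. As $\nu$ has finite order, the statement follows.
\end{proof}

\subsection{Rank and dimension}

In this subsection $\fu$ is any compact Lie algebra, with centre $\fz$ and simple ideals $\fu_i$. Let $\pr_i$ be the projection onto $\fu_i$. Fix a closed Weyl chamber, including the centre. For $X\in\fu$, let $\lambda(X)$ be the unique point of the chamber conjugate to $X$. The map $\lambda$ is continuous, semi-algebraic and positively homogeneous of degree $1$. By (S1) we can write
\begin{equation}\label{eq.polar}
 X=\gamma(X)\lambda(X),
\end{equation}
where $\gamma$ is a semi-algebraic map into the compact group of inner automorphisms of $\fu$, positively homogeneous of degree $0$. On any linear subspace, both maps are smooth almost everywhere, and
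\begin{equation}\label{eq.dX}
 dX=\gamma\bigl(d\lambda+[\theta,\lambda]\bigr),\qquad \ad\theta=\gamma^{-1}d\gamma\,,
\end{equation}
with $\theta$ a $1$-form with values in $[\fu,\fu]$.

Given a subalgebra $\fh$, call the ideal $\fu_i$ \emph{toral} if $\pr_i\fh$ is abelian (possibly zero). The number $k$ below is the rank in the sense of moment map theory, cf.~\cite{Knop}, and the first step of the proof is standard in that theory.

\begin{prop}\label{prop.rank}
Let $Q$ be a nondegenerate invariant symmetric form on $\fu$. Let $\fh$ be a subalgebra whose orthogonal space $\fv=\fh^\perp$ satisfies $\fv\cap\fz=0$. Put $k=\dim\lambda(\fv)$, and let $s$ be the number of three-dimensional toral ideals. Then
\[
 2k\le\dim\fv+s\,.
\]
If $\fz=0$, then $2k\le\dim\fv$.
\end{prop}

\begin{proof}
Choose $X\in\fv$ near which $\lambda|_\fv$ and $\gamma|_\fv$ are smooth, $d\lambda$ has rank $k$, and $\lambda$ stays in one open face of the chamber. We may also require that $X_i=\pr_iX$ is nonzero if $\pr_i\fv\ne0$, and regular if $\pr_i\fv$ contains a regular element. Let $r_i$ be the rank of $\fu_i$. Let $e_i$ and $d_i$ be the numbers of its positive roots and of its simple roots that do not vanish on $\lambda(X)$, and put $e=\sum e_i$. Since $\lambda$ stays in one face,
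\begin{equation}\label{eq.k1}
 k\le\dim\pr_\fz\fv+\sum d_i\,.
\end{equation}

The space $T=[X,\fu]$ has dimension $2e$ and is complementary to the centralizer of $X$. By~\eqref{eq.dX}, the kernel of $d\lambda$ on $\fv$ is $\fv\cap T$. The formula $\omega([X,A],[X,B])=Q([X,A],B)$ defines a symplectic form on $T$, for which $\fv\cap T$ is the orthogonal space of $[X,\fh]$. As $[X,\fh]\subset\fv$, the subspace $[X,\fh]$ is isotropic. Hence
\begin{equation}\label{eq.k2}
 \dim\fv-k=2e-\dim[X,\fh]\ge e\,.
\end{equation}
If $\fz=0$, then $k\le e$ by~\eqref{eq.k1}, which proves the last assertion.

In general, let $\fc$ be the centre of $\fh$ and put $c_i=\dim\pr_i\fc$. Since $\fv\cap\fz=0$, the form $Q$ embeds $\fz$ into $(\fh/[\fh,\fh])^*$, so $\dim\fz\le\dim\fc$. The annihilator of $\pr_\fz\fv$ in $\fz$ is $\fz\cap\fh=\fz\cap\fc$. Therefore
\[
 \dim\pr_\fz\fv\le\dim\fc-\dim(\fz\cap\fc)\le\sum c_i\,.
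\]
Let $\fh'$ be the kernel of the projection of $\fh$ to the sum of the toral ideals. Its codimension is at most $\sum_{\mathrm{toral}}r_i$. The space $[X,\fh']$ is isotropic in the sum of the $[X_i,\fu_i]$ over the other ideals. Thus
\[
 \dim[X,\fh]\le\sum_{\mathrm{toral}}r_i+\sum_{\mathrm{other}}e_i\,.
\]
Combining these inequalities with~\eqref{eq.k1}, \eqref{eq.k2} and $c_i,d_i\le r_i$, we get
\[
 \dim\fv-2k\ge\sum_{\mathrm{toral}}(2e_i-3r_i)+\sum_{\mathrm{other}}(e_i-d_i-c_i)\,.
\]

If $\fu_i$ is toral, then $\fv$ contains the orthogonal complement in $\fu_i$ of a Cartan subalgebra. This complement meets every adjoint orbit of $\fu_i$, by Kostant's convexity theorem~\cite{Kos73}. So $X_i$ is regular, and $2e_i/r_i$ is the Coxeter number. Hence $2e_i-3r_i\ge0$, except when $\dim\fu_i=3$, where it equals $-1$.

If $\fu_i$ is not toral, then $\pr_i\fc$ commutes with the nonzero semisimple algebra $\pr_i[\fh,\fh]$, so $c_i\le r_i-1$. If $X_i\ne0$, fix a simple root of $\fu_i$ not vanishing on $\lambda(X)$. The sums of simple roots along the paths from it to the other nodes of the Dynkin diagram are $r_i-1$ nonsimple positive roots not vanishing on $\lambda(X)$. So $e_i\ge d_i+r_i-1\ge d_i+c_i$. If $X_i=0$, then $\fu_i\subset\fh$ and $e_i=d_i=c_i=0$. Thus $\dim\fv-2k\ge-s$.
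\end{proof}

\begin{example}
For a Berger sphere $U(2)/U(1)$ we have $\dim\fv=3$, $k=2$ and $s=1$. So the term $s$ cannot be dropped.
\end{example}

\section{The conjecture for spaces of Killing type}\label{sec.decay}

We return to the setting of \S\ref{subsec.compact}. The plan is as follows. The integral in~\eqref{eq.fresnel} has size at most $\tau^k$, and we need it to be $o(\tau^{n/2})$. By Proposition~\ref{prop.rank}, each three-dimensional toral ideal may cost a factor $\tau^{1/2}$. We recover this factor by an explicit integration. The Riemann--Lebesgue lemma then deals with the borderline terms.

\subsection{Separating the three-dimensional ideals}

If $\fz\ne0$, let $\fu_1,\dots,\fu_s$ be all the three-dimensional toral ideals. If $\fz=0$, we separate no ideals and set $s=0$. In both cases write
\[
 \fu=\fu_0\oplus\fu_1\oplus\dots\oplus\fu_s\,,
\]
where $\fu_0$ is the sum of $\fz$ and the remaining simple ideals. For $1\le i\le s$, choose a line $\ft_i\subset\fu_i\cap\fk$ containing $\pr_i\fh$, and let $\fv_i\subset\fu_i$ be the orthogonal plane. Then
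\[
 \fm_u=\fv_1\oplus\dots\oplus\fv_s\oplus\fm_0,\qquad
 \fm_0=\fm_u\cap(\fu_0\oplus\ft_1\oplus\dots\oplus\ft_s)\,.
\]
Normalize the Euclidean norm on $\fu_i$ so that $\ad X_i$ generates the rotation with angular speed $\mu_i=|X_i|$. Let $\xi_i$ be the coordinate along $\ft_i$, and $\varphi_i$ the polar angle in $\fv_i$. For $Y\in\fm_0$, let $Y_0$ be its component in $\fu_0$. The $\xi_i$ are linear functions of $Y$. We use $Y$, $\varphi_i$ and $\mu_i>|\xi_i|$ as coordinates on $\fm_u$. In these coordinates,
\[
 Q(X)=Q(Y_0)+\sum_{i=1}^s q_i\mu_i^2,\qquad q_i\in\R\setminus\{0\}\,.
\]

\begin{lemma}\label{lem.nonzero}
The quadratic form $Y\mapsto Q(Y_0)$ on $\fm_0$ is not identically zero.
\end{lemma}

\begin{proof}
If $\fz=0$, then $\fm_0=\fm_u\ne0$ and the form is nondegenerate. Let $\fz\ne0$ and suppose that the form vanishes. Let $\fg_0\subset\fg$ and $\fm_0'\subset\fm$ be the subspaces with the same complexifications as $\fu_0$ and $\fm_0$.

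On $\fm_0'$ the positive definite form $Q$ equals $\sum q_i\xi_i^2$, so the map $\xi=(\xi_1,\dots,\xi_s)$ is injective there. The space $[\fh,\fm_0']\subset\fm_0'$ is annihilated by $\xi$, because $\pr_i\fh\subset\ft_i$. Hence $[\fh,\fm_0']=0$.

The projection of $\fm_0'$ to $\fg_0$ equals that of $\fm$, so it generates $\fg_0$. It follows that the projection of $\fh$ to $\fg_0$ is central. Then $[\fg_0,\fg_0]\subset\fm_0'$, and the injectivity of $\xi$ gives $[\fg_0,\fg_0]=0$. So $Y_0$ ranges over the whole of $\fg_0=\fz$, and $Q|_\fz=0$. This contradicts the nondegeneracy of $Q$.
\end{proof}

From now on $\lambda=\lambda(Y_0)$ and $\gamma=\gamma(Y_0)$ are the maps~\eqref{eq.polar} for $\fu_0$, regarded as functions on $\fm_0$. For $S\subset\{1,\dots,s\}$, write $\xi_S=(\xi_i)_{i\in S}$.

\begin{lemma}\label{lem.kS}
Suppose that the functions $\xi_i$, $i\in S$, are linearly independent on $\fm_0$. Then the number $k_S=\dim\lambda(\fm_0\cap\{\xi_S=0\})$ satisfies
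\[
 k_S\le\frac{n-s}{2}-|S|\,.
\]
\end{lemma}

\begin{proof}
For $\fz=0$, this is the last assertion of Proposition~\ref{prop.rank}. Otherwise, remove the ideals $\fu_i$, $i\in S$, from $\fu$, and apply that proposition to the remaining algebra and the projection of $\fh$ to it. The orthogonal space is $\fv=\{X\in\fm_u: X_i=0\text{ for }i\in S\}$. It has dimension $n-3|S|$ and meets $\fz$ trivially by~\eqref{eq.noflat}. There remain $s-|S|$ three-dimensional toral ideals. The rank is $k_S+s-|S|$, because the $\mu_i$ with $i\notin S$ vary independently of $Y$ and of each other. Hence $2(k_S+s-|S|)\le n-3|S|+s-|S|$.
\end{proof}

\subsection{Factorization of the volume element}

Put $\eta=f(\ad X)\,dX$. This is a $\fu$-valued $1$-form on $\fm_u$, with components $\eta_0,\dots,\eta_s$. By~\eqref{eq.j}, $j(X)\,dX=\Omega(\eta)$, where the constant $n$-form $\Omega$ on $\fu$ is the pullback of $dX$ under $P$. As $\fh\subset\fu_0\oplus\bigoplus\ft_i$, the form $\Omega$ is divisible by the area form $\alpha_i$ of each plane $\fv_i$. So $j\,dX$ is a linear combination of products
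\begin{equation}\label{eq.product}
 \beta_1(\eta_1)\wedge\dots\wedge\beta_s(\eta_s)\wedge\beta_0(\eta_0)\,.
\end{equation}
Here $\beta_0$ is a constant form on $\fu_0$, and for $i\ge1$ the form $\beta_i$ is either $\alpha_i$ or the volume form of $\fu_i$.

Consider a factor with $i\ge1$ and drop the index. For the volume form, $\det f(\ad X)=(2-2\cos\mu)/\mu^2$ gives
\begin{equation}\label{eq.three}
 \beta(\eta)=\pm\frac{2(1-\cos\mu)}{\mu}\,d\mu\wedge d\varphi\wedge d\xi\,.
\end{equation}
The form $\alpha(\eta)$ is the pullback of the area form of the unit sphere under $X\mapsto e^{\ad X}a$, where $a$ is a unit vector of $\ft$. This map commutes with rotations about $\ft$, and the height of the image point is $1-(1-\cos\mu)(1-\xi^2/\mu^2)$. Hence
\begin{equation}\label{eq.two}
 \alpha(\eta)\equiv\pm\,\partial_\mu\bigl[(1-\cos\mu)(1-\xi^2/\mu^2)\bigr]\,d\mu\wedge d\varphi\pmod{d\xi}\,.
\end{equation}
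The terms containing $d\xi$ do not contribute to~\eqref{eq.product}, because no other factor contains $d\mu_i$ or $d\varphi_i$.

For the last factor, \eqref{eq.dX} gives
\[
 \eta_0=\gamma\bigl(d\lambda+(e^{-\ad\lambda}-1)\theta\bigr)\,.
\]
The matrix $\gamma$ is orthogonal. So almost everywhere $\beta_0(\eta_0)$ is a finite sum of terms
\begin{equation}\label{eq.zero}
 b(\gamma)\,e^{iw(\lambda)}\,d\lambda_J\wedge d\gamma_K\,.
\end{equation}
Here $b$ is a polynomial, $w$ is a real linear form (a sum of roots), $\lambda_J$ is a set of coordinates of $\lambda$, and $\gamma_K$ is a set of entries of $\gamma$.

\subsection{Integration over the planes}

In~\eqref{eq.fresnel}, take $\chi=\chi_0(Y)\prod\chi_1(\mu_i)$, where $\chi_0$ and $\chi_1$ are smooth cutoffs equal to $1$ on large neighborhoods of zero. In particular, let $\chi_1=1$ on $[0,2/|q_i|]$ for every $i$. Replace $X$ by $\tau X$ and integrate over $\mu_i$ and $\varphi_i$. Up to constant factors, \eqref{eq.two} produces $\tau^{1/2}A_\tau(\xi)$ and \eqref{eq.three} produces $\tau^{1/2}B_\tau(\xi)\,d\xi$, where
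\begin{align*}
 A_\tau(\xi)&=\tau^{-1/2}\int_{|\xi|}^\infty\chi_1(\mu)\,e^{i\tau q\mu^2/2}\,\partial_\mu\bigl[(1-\cos\tau\mu)(1-\xi^2/\mu^2)\bigr]\,d\mu\,,\\
 B_\tau(\xi)&=\tau^{1/2}\int_{|\xi|}^\infty\chi_1(\mu)\,e^{i\tau q\mu^2/2}\,(1-\cos\tau\mu)\,\frac{d\mu}{\mu}\,.
\end{align*}

\begin{lemma}\label{lem.AB}
For $\tau\ge1$ there is a decomposition $B_\tau=B'_\tau+B''_\tau$ with the following properties.
\begin{enumerate}
\item The functions $e^{i\tau/2q}A_\tau$ and $e^{i\tau/2q}B'_\tau$ are uniformly bounded and converge pointwise for $|\xi|\ne1/|q|$ as $\tau\to\infty$.
\item The functions $B''_\tau$ are bounded in $L^1(\R)$, and $\int_{|\xi|>\delta}|B''_\tau|\,d\xi\to0$ for each $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu_*=1/|q|$. The phases $q\mu^2/2\pm\mu$ have second derivative $q$. On $\mu>0$, one of them has the critical point $\mu_*$, with critical value $-1/2q$, and the other has no critical point.

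The derivative in the definition of $A_\tau$ equals
\[
 \tau\sin(\tau\mu)\,(1-\xi^2/\mu^2)+2(1-\cos\tau\mu)\,\xi^2/\mu^3\,.
\]
The second summand contributes $O(\tau^{-1/2})$, uniformly in $\xi$. In the first, the amplitude $\chi_1(\mu)(1-\xi^2/\mu^2)$ has uniformly bounded size and variation on $[|\xi|,\infty)$. So (O1) and (O2) give (1) for $A_\tau$.

Choose a smooth nonincreasing function $\psi$ on $[0,\infty)$, equal to $1$ near $0$ and to $0$ for $\mu\ge\mu_*/2$. Define $B'_\tau$ and $B''_\tau$ by inserting $1-\psi$ and $\psi$, respectively, into the integral. For $B'_\tau$ the amplitude $\chi_1(1-\psi)/\mu$ is smooth, and the third phase $q\mu^2/2$ has no critical point on its support. Thus (1) follows as before.

The function $B''_\tau$ vanishes for $|\xi|\ge\mu_*/2$. We estimate separately the terms coming from $1$ and from $\cos\tau\mu$. In the first, bound the integrand in absolute value for $\mu\le\tau^{-1/2}$, and integrate by parts for $\mu\ge\tau^{-1/2}$. This gives the bound $C\tau^{1/2}g(\tau^{1/2}|\xi|)$, where
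\[
 g(x)=1+|\log x|\quad(x\le1),\qquad g(x)=x^{-2}\quad(x>1)\,.
\]
Since $g$ is integrable, this term satisfies (2). In the second, the derivatives of the phases are at least $1/2$ in absolute value. The same argument, with $\tau^{-1}$ as the dividing point, gives the bound $C\tau^{1/2}(1+|\log(\tau|\xi|)|)$ for $|\xi|\le\tau^{-1}$, and $C\tau^{-1/2}|\xi|^{-1}$ otherwise. So the $L^1$ norm of this term is $O(\tau^{-1/2}(1+\log\tau))$.
\end{proof}

\subsection{Decay on the imaginary axis}

\begin{theorem}\label{thm.decay}
Let $M$ be a non-flat naturally reductive space of Killing type. Then $Z_M(i\tau)\to0$ as $\tau\to\pm\infty$.
\end{theorem}

\begin{proof}
The coefficients of $Z_M$ are real, so it suffices to take $\tau\to+\infty$. By Proposition~\ref{prop.fresnel} and \eqref{eq.product}--\eqref{eq.zero}, $Z_M(i\tau)$ is $o(1)$ plus a fixed finite linear combination of terms $\tau^{\,l-(n-s)/2}\,I_\tau$, where $l=|J|$ and
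\[
 I_\tau=\int_{\fm_0}\chi_0\,b(\gamma)\,e^{i\tau\Phi}\,a_\tau\prod_{i\in S}B''_{i,\tau}(\xi_i)\;d\xi_D\wedge d\lambda_J\wedge d\gamma_K\,.
\]
Here $D$ is the set of indices $i\ge1$ for which $\beta_i$ is the volume form, $S$ is a subset of $D$, and
\[
 \Phi=\tfrac12Q(Y_0)+w(\lambda),\qquad
 a_\tau=\prod_{i\notin D}A_{i,\tau}(\xi_i)\prod_{i\in D\setminus S}B'_{i,\tau}(\xi_i)\,.
\]
The function $a_\tau$ is uniformly bounded by Lemma~\ref{lem.AB}.

The integrand vanishes almost everywhere unless the $\xi_i$, $i\in D$, are linearly independent and $l\le k_\varnothing$. So by Lemma~\ref{lem.kS} we may assume that $l\le(n-s)/2$.

Let $L\subset\fm_0$ be a closed ball about $0$ containing $\supp\chi_0$. The map $F=(\xi_D,\lambda_J,\gamma_K)$ is semi-algebraic and bounded on $L$. By (S2),
\begin{equation}\label{eq.area}
 |I_\tau|\le C\int_{F(L)}\prod_{i\in S}|B''_{i,\tau}(\xi_i)|\;d\xi_D\,d\lambda_J\,d\gamma_K\,.
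\end{equation}
This is bounded in $\tau$. Hence the terms with $l<(n-s)/2$ tend to zero. It remains to prove that $I_\tau\to0$ when $l=(n-s)/2$.

Suppose first that $S\ne\varnothing$. Let $E_\delta\subset\R^l$ be the image under $\lambda_J$ of the part of $L$ where $|\xi_i|\le\delta$ for all $i\in S$. Since $\lambda$ is continuous, the compact sets $E_\delta$ decrease to $E_0$ as $\delta\to0$. By Lemma~\ref{lem.kS}, $\dim E_0\le k_S<l$. So the Lebesgue measure $|E_\delta|$ tends to zero. In~\eqref{eq.area}, the region where $|\xi_i|\le\delta$ for all $i\in S$ contributes at most $C|E_\delta|$, uniformly in $\tau$. The rest tends to zero for fixed $\delta$, by Lemma~\ref{lem.AB}(2). Hence $I_\tau\to0$.

Now let $S=\varnothing$. The Jacobian of $F$ is integrable on $L$, by (S2). By Lemma~\ref{lem.AB}(1) and dominated convergence,
\[
 |I_\tau|=\Bigl|\int_{\fm_0}e^{i\tau\Phi(Y)}\,u(Y)\,dY\Bigr|+o(1)
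\]
for an integrable function $u$ independent of $\tau$. On a ray we have
\[
 \Phi(rY)=\tfrac12r^2Q(Y_0)+r\,w(\lambda(Y_0)),\qquad r>0\,.
\]
By Lemma~\ref{lem.nonzero}, this is a nonconstant polynomial in $r$ for almost every ray. Therefore the preimage under $\Phi$ of a null set is a null set, and the image of the measure $u\,dY$ under $\Phi$ is absolutely continuous. The Riemann--Lebesgue lemma gives $I_\tau\to0$.
\end{proof}

In particular, $Z_M\ne1$. By Proposition~\ref{prop.Z}, we obtain the following.

\begin{coro}
The Gray--Vanhecke conjecture holds for every manifold locally isometric to a naturally reductive space of Killing type. In particular, it holds for all compact naturally reductive spaces.
\end{coro}

\section{Products}\label{sec.prod}

\subsection{Nilpotent and solvable examples}

We describe two further families of exponential type for which $Z$ is not an exponential.

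\begin{example}\label{ex.nil}
Let $M$ be a simply connected non-abelian two-step nilpotent group with a left-invariant metric. Write its Lie algebra as an orthogonal sum $\fv\oplus\fz$, where $\fz$ is the centre. Define skew operators $J_\xi$ on $\fv$ by $\langle J_\xi x,y\rangle=\langle\xi,[x,y]\rangle$. In the exponential coordinates of the group, the Riemannian measure is the Lebesgue measure, and the geodesic with initial velocity $(v,\xi)$ satisfies
\[
 \dot x=e^{rJ_\xi}v,\qquad \dot z=\xi+\tfrac12[x,\dot x]\,;
\]
see~\cite{Eb}. It follows that $M$ is of exponential type and that $j$ grows at most polynomially on the real tangent space. So $Z_M(t)=\mathbf E\,j(\sqrt t\,X)$ grows at most polynomially as $t\to+\infty$. The scalar curvature is negative, so $Z_M'(0)>0$. Hence $Z_M$ is not of the form $e^{ct}$.
\end{example}

\begin{example}\label{ex.dr}
For a Damek--Ricci space~\cite{DR} of dimension $n$, with the usual normalization and $r=|X|$,
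\[
 j(X)=\Bigl(\frac{\sinh(r/2)}{r/2}\Bigr)^{n-1}\cosh^d(r/2)
\]
for an integer $d\ge0$. This is an even entire function of $r$ of exponential type. Put $h=(n-1+d)/2$. Then $r^{n-1}j\sim Ce^{hr}$ as $r\to\infty$, and so
\[
 Z_M(t)\sim C'\,t^{-(n-1)/2}e^{h^2t/2},\qquad t\to+\infty\,.
\]
Again $Z_M$ is not of the form $e^{ct}$. Rescaling the metric only rescales $t$.
\end{example}

\subsection{No cancellation between factors}

For real $c$ we have $|e^{ic\tau}|=1$. So, by Theorem~\ref{thm.decay}, the function $Z$ of a non-flat space of Killing type is not of the form $e^{ct}$ either. Proposition~\ref{prop.had} now gives our second result.

\begin{theorem}\label{thm.prod}
Let $M_1$ be a non-flat naturally reductive space of Killing type, a non-abelian two-step nilpotent group with a left-invariant metric, or a Damek--Ricci space. Let $M_2$ be any manifold of exponential type, for instance any product of naturally reductive spaces, two-step nilpotent groups and Damek--Ricci spaces. Then the small geodesic balls about the base point of $M_1\times M_2$ do not all have the Euclidean volume.
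\end{theorem}

\begin{coro}
The Gray--Vanhecke conjecture holds for every manifold locally isometric to a finite Riemannian product of naturally reductive spaces of Killing type, two-step nilpotent groups and Damek--Ricci spaces.
\end{coro}

\section{Conclusions. Remaining cases}\label{sec.concl}

For the spaces considered here, the volume of a small ball cannot agree with the Euclidean volume to all orders unless the space is flat. The proof does not identify the first nonzero coefficient. It shows that $Z$ has a zero, which no factor of exponential type can remove.

Two kinds of naturally reductive spaces are not covered, except as the second factor in Theorem~\ref{thm.prod}. In the first, $\fg$ is not reductive, and the nilpotent part does not split off as a Riemannian factor. In the second, $\fg$ has a complex simple ideal on which $Q$ is the real part of a non-real multiple of the complex Killing form. This happens for metrics on $SL(2,\CC)$ in the family described in~\cite{AFF}. In both cases the passage to a compact real form in \S\ref{subsec.compact} is unavailable. For a general homogeneous metric there is a further obstacle, since the volume density need not be entire.

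\appendix

\section{Semi-algebraic maps and oscillatory integrals}

\subsection{Semi-algebraic maps}

We refer to~\cite{BCR}.

\smallskip
(S1) A surjective semi-algebraic map has a semi-algebraic section. A semi-algebraic map defined on $\R^d$ is smooth outside a closed semi-algebraic set of smaller dimension. If the map is continuous, the dimension of its image is the maximal rank of its differential outside that set.

\smallskip
(S2) The number of connected components of the fibres of a semi-algebraic map is bounded. Together with the area formula, this has the following consequence. For a semi-algebraic map $F$ from a ball $L\subset\R^d$ to $\R^d$, there is a number $N$ such that
\[
 \int_Lh(F(Y))\,|\det dF(Y)|\,dY\le N\int_{F(L)}h(y)\,dy
\]
for every Borel function $h\ge0$.

\subsection{Oscillatory integrals}

We refer to~\cite[Ch.~VIII]{St} and~\cite[\S7.7]{Ho}. In (O1) and (O2), $\phi$ is a real quadratic polynomial with $\phi''=q\ne0$, and $a$ is smooth on a compact interval $I$.

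\smallskip
(O1) Van der Corput's estimate holds with an absolute constant $C$:
\[
 \Bigl|\int_Ie^{i\tau\phi}a\,d\mu\Bigr|\le C\,|q\tau|^{-1/2}\Bigl(\sup_I|a|+\int_I|a'|\,d\mu\Bigr)\,.
\]

\smallskip
(O2) If the critical point $\mu_*$ of $\phi$ is not an endpoint of $I$, then $\tau^{1/2}e^{-i\tau\phi(\mu_*)}\int_Ie^{i\tau\phi}a\,d\mu$ has a limit as $\tau\to+\infty$. The limit is zero if $\mu_*\notin I$.

\smallskip
(O3) Let $Q$ be a nondegenerate real quadratic form on $\R^n$. There is a constant $c_0\ne0$ such that, for every $a\in C_c^\infty(\R^n)$ that is constant near $0$ and every $N$,
\[
 c_0\,\tau^{n/2}\int a(Y)\,e^{i\tau Q(Y)/2}\,dY=a(0)+O(\tau^{-N})\,.
\]
The estimate is uniform when such functions $a$ range over a bounded subset of $C_c^\infty(\R^n)$.

\end{document}
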